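\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Four-point lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Four points in a bidisc]{Four points in a bidisc: a short proof of Gromov non-hyperbolicity for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov, Thomas and Trybu\l a proved that a $\mathcal C^{1,1}$-smooth convex domain in $\C^2$ is not Gromov hyperbolic for the Kobayashi distance if its boundary contains an analytic disc, or a rotation-symmetric point of infinite type. We prove both theorems by testing Gromov's inequality on four explicit points of an affine bidisc. The proof uses no geodesics, no Morse lemma and no rescaling. A short variant removes the smoothness assumption and recovers a theorem of Zimmer.
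\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc and $k_D$ the Kobayashi distance of a domain $D\subset\C^n$, normalized by $k_\D(0,a)=\tanh^{-1}|a|$. We write $K=K_D=2k_D$. The domain $D$ is \emph{Gromov hyperbolic} if there is a constant $C$ such that, for all $p,x,q,y\in D$,
\begin{equation}\label{four}
K(p,q)+K(x,y)\le\max\{K(p,x)+K(q,y),\ K(x,q)+K(y,p)\}+C.
\end{equation}
This is \cite[Definition 2]{NTT} with the Gromov products written out. It compares the diagonals of the quadrilateral $pxqy$ with its pairs of opposite sides.

We prove the two theorems of Nikolov, Thomas and Trybu\l a \cite{NTT}. The first is stated there for $n=2$.

\begin{theorem}\label{disc}
Let $D\subset\C^n$ be a convex domain containing no complex line. Suppose that $\partial D$ is $\mathcal C^{1,1}$-smooth and contains an analytic disc, that is, the image of a nonconstant holomorphic map $\D\to\C^n$. Then $D$ is not Gromov hyperbolic.
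\end{theorem}

\begin{theorem}\label{flat}
Let $D\subset\C^2$ be a bounded convex $\mathcal C^{1,1}$-smooth domain, given near $0$ by $\Re z_1>\psi(|z_2|)$. Suppose that $\psi$ is nonnegative and convex, $\psi(0)=0$, and
\[
\limsup_{r\to0^+}\frac{\log\psi(r)}{\log r}=\infty.
\]
Then $D$ is not Gromov hyperbolic.
\end{theorem}

\subsection*{Previous results}
Gaussier and Seshadri \cite{GS} proved Theorem~\ref{disc} for bounded $\mathcal C^\infty$-smooth domains, using quasi-geodesic triangles. The proofs in \cite{NTT} work with \eqref{four}. They need boundary estimates for $k_D$, and they split almost minimizing curves at suitably chosen points. For Theorem~\ref{disc} they also need a comparison of directional boundary distances, which confines the argument to $\C^2$.

Zimmer \cite[Theorem 3.1]{Z1} proved Theorem~\ref{disc} in every dimension with no smoothness assumption. His is the simplest earlier proof I know. He shows that certain segments are uniform quasi-geodesics, builds from them triangles that are not uniformly thin, and applies the Morse lemma on the stability of quasi-geodesics. He also sketches a variant based on that lemma and the exponential divergence of geodesics. He treats points of infinite type \cite[Proposition 1.10]{Z1} by rescaling to a limit domain with a disc in its boundary, using the continuity of $k_D$ with respect to $D$.

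Theorem~\ref{flat} also follows from the stronger necessary conditions of Zimmer \cite[Corollary 7.2]{Z2} and of Wang and Zimmer \cite[Theorem 1.5]{WZ}, which build on these methods. Sarkar \cite{S} recently extended those conditions to Lipschitz $\C$-convex domains.

\subsection*{What is new}
The statements proved here are known; the contribution is the proof. We show that \emph{one affine bidisc inside $D$ and two points outside $D$} force the constant in \eqref{four} to be large. The bidisc bounds the four sides of an explicit quadrilateral from above, and the two outside points bound its diagonals from below. Each theorem then follows by writing down one affine map. We use no geodesics, quasi-geodesics or limit domains, no form of Lempert's theorem, and no fact about Gromov hyperbolic spaces beyond the definition.

Sections 2--4 contain the complete proofs of Theorems~\ref{disc} and~\ref{flat}. Section 5 is a supplement showing that the method also works without smoothness.

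Several ingredients are borrowed. The shape of the quadrilateral is the usual one for showing that a product is not hyperbolic, as in \cite[Proposition 1]{NTT}, and the bidisc was already the guiding example in \cite{GS}. Estimate \eqref{lower} below is standard; see \cite[Lemma 2.6]{Z1}. So is the passage from analytic to affine discs; see \cite{FS}. We prove what we need of each.

\section{The four-point lemma}

Holomorphic maps do not increase Kobayashi distances. We use this together with three elementary estimates.

\smallskip
\emph{The disc.} For $0\le a\le a'<1$,
\begin{equation}\label{poincare}
K_\D(a,a')=\log\frac{(1+a')(1-a)}{(1+a)(1-a')}\le\log\frac{2(1-a)}{1-a'}.
\end{equation}

\emph{The bidisc.} If $\Phi:\D^2\to D$ is holomorphic, then
\begin{equation}\label{upper}
K\bigl(\Phi(a,c),\Phi(a',c')\bigr)\le\max\{K_\D(a,a'),K_\D(c,c')\}.
\end{equation}
Indeed, by automorphisms of the factors and symmetry, we may assume that $a=c=0$, $|c'|\le|a'|$ and $a'\ne0$. Then use the disc $\zeta\mapsto\Phi(\zeta,\zeta c'/a')$.

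\smallskip
\emph{An outside point.} If $D$ is convex, $x,y\in D$, $b\notin D$, and $y-b=s(x-b)$ with $0<s<1$, then
\begin{equation}\label{lower}
K(x,y)\ge\log(1/s).
\end{equation}
Indeed, separating $b$ from $D$ gives a complex affine function $f$ with $f(b)=0$ and $\Re f>0$ on $D$. On the right half-plane $H$, the distance $K_H$ comes from the metric $|dw|/\Re w$. Hence $K(x,y)\ge\log\bigl(\Re f(x)/\Re f(y)\bigr)$, and $f(y)=sf(x)$.

\begin{lemma}
Let $D\subset\C^n$ be a convex domain and $0<\eps<1$. Suppose that a complex affine map $\Phi:\C^2\to\C^n$ satisfies
\begin{equation}\label{star}
\Phi(\D^2)\subset D,\qquad \Phi(1+\eps^2,0)\notin D,\qquad \Phi(1-\eps,1+\eps)\notin D.
\end{equation}
Then any constant $C$ for which \eqref{four} holds is at least $\log\frac1{16\eps}$.
\end{lemma}

\begin{proof}
Take
\[
p=\Phi(0,0),\quad x=\Phi(1-\eps,0),\quad q=\Phi(1-\eps^2,0),\quad y=\Phi(1-\eps,1-\eps).
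\]
By \eqref{poincare}, both $K_\D(0,1-\eps)$ and $K_\D(1-\eps,1-\eps^2)$ are at most $\log(2/\eps)$. So \eqref{upper} gives
\[
K(p,x),\ K(x,q),\ K(q,y),\ K(y,p)\ \le\ \log\frac2\eps.
\]
Apply \eqref{lower} to $p,q$ with $b=\Phi(1+\eps^2,0)$ and $s=2\eps^2/(1+\eps^2)$. Apply it also to $x,y$ with $b=\Phi(1-\eps,1+\eps)$ and $s=2\eps/(1+\eps)$. This gives
\[
K(p,q)\ge\log\frac1{2\eps^2},\qquad K(x,y)\ge\log\frac1{2\eps}.
\]
Therefore $C\ge\log\frac1{4\eps^3}-2\log\frac2\eps=\log\frac1{16\eps}$.
\end{proof}

To prove that $D$ is not Gromov hyperbolic, it now suffices to find, for each $\eps\in(0,1)$, an affine map satisfying \eqref{star}.

\section{Proof of Theorem \ref{disc}}

Since $D$ is open and convex,
\begin{equation}\label{convex}
tz+(1-t)w\in D\qquad\text{for } z\in D,\ w\in\overline D,\ 0<t\le1.
\end{equation}
In particular, $\overline D$ contains no complex line, because $D$ contains none.

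\smallskip
\emph{Step 1: a largest round disc.} Restrict and reparametrize the analytic disc, and translate $D$. We obtain a map $\varphi$ into $\partial D$, holomorphic near $\overline\D$, with $\varphi(0)=0$ and $\varphi'(0)\ne0$. For $\omega\in\D$, Cauchy's formula gives
\[
\frac\omega2\,\varphi'(0)=\int_0^{2\pi}\varphi(e^{i\theta})\,\bigl(1+\Re(\omega e^{-i\theta})\bigr)\frac{d\theta}{2\pi}.
\]
The right side is an average of points of $\overline D$ against a probability measure, so it lies in $\overline D$.

Hence, in the line $\C\varphi'(0)$, the largest open disc centred at $0$ and contained in $\overline D$ has a radius $R$ with $0<R<\infty$. Fix $\eps\in(0,1)$. By convexity and maximality, the concentric circle of radius $(1+\eps)R$ is not contained in $\overline D$. So there is a vector $v$ with
\begin{equation}\label{v}
\omega v\in\overline D\quad\text{for all }\omega\in\D,\qquad (1+\eps)v\notin\overline D.
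\end{equation}

\emph{Step 2: the bidisc.} Since $\partial D$ is $\mathcal C^{1,1}$-smooth, $D$ contains an open ball with $0$ on its boundary. If $u$ is its centre, then $(1-\zeta)u\in D$ for all $\zeta\in\D$. For $0<t<1$ put
\[
\Phi(\zeta,\omega)=t(1-\zeta)u+(1-t)\omega v.
\]
By \eqref{convex} and \eqref{v}, $\Phi(\D^2)\subset D$. The point $\Phi(1+\eps^2,0)=-t\eps^2u$ is not in $D$, since $u\in D$, $0\notin D$ and $D$ is convex. Finally, as $t\to0$,
\[
\Phi(1-\eps,1+\eps)\longrightarrow(1+\eps)v\notin\overline D.
\]
Thus \eqref{star} holds for small $t$. \qed

\section{Proof of Theorem \ref{flat}}

For small $r\ge0$ the function $\psi$ is continuous and nondecreasing. If $\psi(r)=0$ for some $r>0$, then $\partial D$ contains a disc in $\{z_1=0\}$, and Theorem~\ref{disc} applies. So assume that $\psi(r)>0$ for $r>0$.

Fix $\eps\in(0,1)$ and put $M=1+1/\eps$. There are arbitrarily small $r>0$ with
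\begin{equation}\label{jump}
\psi\bigl((1+\eps)r\bigr)\ge M\psi(r).
\end{equation}
Otherwise, iteration gives $\psi\bigl((1+\eps)^{-j}r_0\bigr)\ge M^{-j}\psi(r_0)$ for some $r_0>0$ and all integers $j\ge0$. By monotonicity, $\psi(r)\ge cr^m$ on $(0,r_0]$, where $c>0$ and $m=\log M/\log(1+\eps)$. Then $\limsup_{r\to0^+}\log\psi(r)/\log r\le m$, contrary to the hypothesis.

For $r$ satisfying \eqref{jump}, put
\[
\Phi(\zeta,\omega)=\Bigl(\frac{1+\eps^2-\zeta}{\eps^2}\,\psi(r),\ r\omega\Bigr).
\]
Take $r$ so small that $\Phi$ maps $\{|\zeta|\le2,\ |\omega|\le2\}$ into the neighbourhood of $0$ where $D$ is given by $\Re z_1>\psi(|z_2|)$. On $\Phi(\D^2)$ we have $\Re z_1>\psi(r)\ge\psi(|z_2|)$, so $\Phi(\D^2)\subset D$. Next, $\Phi(1+\eps^2,0)=0\notin D$. Finally, by \eqref{jump},
\[
\Phi(1-\eps,1+\eps)=\bigl(M\psi(r),(1+\eps)r\bigr)\notin D.
\]
Thus \eqref{star} holds. \qed

\section{Supplement: removing smoothness}

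Smoothness was used only to find the ball in Step 2 of Section 3. Without that ball, we replace $p,x,q$ by a longer chain of points and bisect it. Bisection of chains is a classical device in hyperbolic spaces; compare \cite[III.H.1.6]{BH}.

\begin{theorem}[Zimmer \cite{Z1}]
Let $D\subset\C^n$ be a convex domain containing no complex line. If $\partial D$ contains an analytic disc, then $D$ is not Gromov hyperbolic.
\end{theorem}

\begin{proof}
Suppose that \eqref{four} holds. Choose the origin $0\in\partial D$ as in Step 1 of Section 3. Fix any $u\in D$ and put $A=K(u,u/2)$. The slice $\Omega=D\cap\C u$ is a proper convex planar domain, hence biholomorphic to $\D$. So \eqref{upper} also holds with $\Omega$ as the first factor.

Let $m\ge1$ be an integer and $N=2^m$. Choose $\eps\in(0,1)$ so small that $K_\Omega(u,2^{-j}u)\le\log(2/\eps)$ for $0\le j\le N$, and take $v$ as in \eqref{v}. For $0<t<1$, the map $(z,\omega)\mapsto tz+(1-t)\omega v$ sends $\Omega\times\D$ into $D$. By \eqref{poincare} and \eqref{upper}, the points
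\[
x_j=t2^{-j}u\quad(0\le j\le N),\qquad y=tu+(1-t)(1-\eps)v
\]
satisfy $K(x_j,y)\le\log(2/\eps)$.

As $t\to0$, each point $b_j=x_j+\frac{1+\eps}{1-\eps}(y-x_j)$ tends to $(1+\eps)v\notin\overline D$. Fix $t$ so small that no $b_j$ lies in $D$. Then \eqref{lower}, with $s=2\eps/(1+\eps)$, gives $K(x_j,y)\ge\log\frac1{2\eps}$. So the distances $K(x_j,y)$ differ from one another by at most $\log4$. Cancelling them in \eqref{four}, we get, for all $i,j,l$,
\[
K(x_i,x_l)\le\max\{K(x_i,x_j),K(x_j,x_l)\}+C+\log4.
\]

The map $z\mapsto t2^{-j}z$ sends $D$ into $D$, so $K(x_j,x_{j+1})\le A$. By induction on $h$, it follows that $K(x_j,x_{j+2^h})\le A+h(C+\log4)$ whenever $j+2^h\le N$. Combining the case $h=m$ with \eqref{lower} for $b=0$ gives
\[
2^m\log2\le K(x_0,x_N)\le A+m(C+\log4).
\]
Since $A$ and $C$ do not depend on $m$, this is false for large $m$.
\end{proof}

The proof of Theorem~\ref{flat} used smoothness only through Theorem~\ref{disc}, so the assumption can be dropped there as well.

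\end{document}
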